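\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\pmset}[1]{\{-1,1\}^{#1}}
\newcommand{\ent}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\dnf}{\mathsf{DNF}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\hb}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}

\title{The Fourier min-entropy conjecture is equivalent to\\ sparse approximation in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier Entropy-Influence (FEI) conjecture of Friedgut and Kalai asserts that the Shannon entropy of the squared Fourier coefficients of a Boolean function $f$ is $O(\Inf(f))$, where $\Inf(f)$ is the total influence. Its min-entropy version (FMEI) asks for much less: one Fourier coefficient of magnitude $2^{-O(\Inf(f))}$. We do not settle either conjecture. We prove three results about them.
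\begin{enumerate}
\item The FMEI conjecture holds if and only if every Boolean function $f$ is within $L^1$-distance $\eps$ of a polynomial with $2^{O((\Inf(f)+1)/\eps^2)}$ monomials. With $L^2$ in place of $L^1$, this statement is the FEI conjecture. The two conjectures therefore differ only in the norm that measures the error.

\item The FMEI conjecture already has the main applications for which the FEI conjecture has been invoked. It implies Mansour's conjecture in $L^1$, polynomial-time agnostic learning of $\dnf$s with queries at any fixed accuracy, and the conjecture of Arunachalam, Chakraborty, Kouck\'y, Saurabh and de Wolf on flat approximating polynomials.

\item Unconditionally, we bound Fourier entropy in terms of the density of sensitive coordinates. One case is $\ent(\hat f^2)=O\big(\E_x[\s_f(x)\log(2n/\s_f(x))]\big)$, where $\s_f(x)$ is the sensitivity at $x$. We deduce the FEI conjecture for all regular Boolean functions, a doubly exponential class that contains the linear threshold functions.
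\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec:intro}

The squared Fourier coefficients of a Boolean function $f\colon\pmset{n}\to\pmset{}$ sum to one, so they form a probability distribution on the subsets of $[n]$. We are interested in three parameters of this distribution. Its \emph{entropy} and \emph{min-entropy} are
\[
\ent(\hat f^2)=\sum_{S}\hat f(S)^2\log\frac1{\hat f(S)^2},
\qquad
\ent_\infty(\hat f^2)=\log\frac1{\max_S\hat f(S)^2},
\]
and its mean set size is the \emph{total influence} $\Inf(f)=\sum_S|S|\hat f(S)^2$. Friedgut and Kalai~\cite{FK96} conjectured that the first is controlled by the third.

\begin{conjecture}[FEI conjecture]
There is a constant $C$ such that $\ent(\hat f^2)\le C\cdot\Inf(f)$ for all Boolean functions $f$.
\end{conjecture}

Much of the interest in this conjecture comes from approximation. It implies that a function of total influence $I$ is close in $L^2$ to a polynomial with $2^{O(I)}$ monomials. A $\dnf$ with $t$ terms has total influence $O(\log t)$~\cite{Bop97}, so it would have an approximation with $\mathrm{poly}(t)$ monomials at each fixed accuracy. This is the constant-error form of Mansour's conjecture~\cite{Man95}. Together with an algorithm of Gopalan, Kalai and Klivans~\cite{GKK08}, it yields efficient agnostic learning of $\dnf$s.

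O'Donnell, Wright and Zhou~\cite{OWZ11} proposed the following weakening.

\begin{conjecture}[FMEI conjecture]
There is a constant $C$ such that $\ent_\infty(\hat f^2)\le C\cdot\Inf(f)$ for all Boolean functions $f$.
\end{conjecture}

The FMEI conjecture promises a single coefficient, which may carry an exponentially small part of the Fourier weight. For an individual function such a coefficient says nothing about the rest of the spectrum. For instance, the OR of a variable with the inner product function has constant min-entropy and linear entropy~\cite{ACKSW21}. So the FMEI conjecture appears to be unrelated to approximation, and it has been studied as an easier first step.

We show that it is itself an approximation statement. If every Boolean function has one large coefficient, then every Boolean function has a sparse approximation in $L^1$, and conversely.

\subsection{Prior work}

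The FEI conjecture is known for symmetric functions~\cite{OWZ11}, read-once formulas~\cite{OT13,CKLS16} and bounded-read decision trees~\cite{WWW14}. Shmalo~\cite{Shm26} recently proved it for linear threshold functions. For arbitrary functions, Kelman, Kindler, Lifshitz, Minzer and Safra~\cite{KKLMS20} proved that
\begin{equation}\label{eq:kklms}
\ent(\hat f^2)=O\Big(\sum_S|S|\log(1+|S|)\hat f(S)^2\Big),
\end{equation}
and they proved the FMEI conjecture up to a logarithmic factor. Han~\cite{Han25} proved that
\begin{equation}\label{eq:han}
\ent(\hat f^2)=O\Big(\Inf(f)+\sum_i\Inf_i(f)\log\frac1{\Inf_i(f)}\Big).
\end{equation}
Both bounds are off by a factor of order $\log n$ for Majority.

The FMEI conjecture is known for monotone functions~\cite{OWZ11} and for bounded-read $\dnf$s~\cite{ACKSW21}. It implies the Kahn--Kalai--Linial (KKL) theorem~\cite{KKL88} for balanced functions~\cite{OWZ11}, and min-entropy bounds for low-degree coefficients give sharp threshold results~\cite{KKLMS20}. The applications to learning have all used concentration of the spectrum.

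Our starting point is the work of Arunachalam, Chakraborty, Kouck\'y, Saurabh and de Wolf~\cite{ACKSW21}. Using linear programming duality, they bounded the min-entropy by the logarithm of the spectral norm of any pointwise approximation of $f$. Paraashar and Saurabh~\cite{PS26} extended this bound to Shannon entropy. Pointwise approximation is too demanding to prove either conjecture, since the logarithm of its spectral norm can be much larger than the total influence~\cite{CCMP20}. Arunachalam et al.\ also derived from the FEI conjecture a statement about flat polynomials, which we recall below.

\subsection{Our contributions}

We prove an equivalence, derive its consequences, and give an unconditional entropy bound. Both conjectures remain open, and we do not show that FMEI implies FEI.

\subsubsection{The FMEI conjecture as an approximation statement}

Write $\|p\|_q=(\E_x|p(x)|^q)^{1/q}$, and let $\|\hat p\|_1=\sum_S|\hat p(S)|$ be the spectral norm. For $q\in\{1,2\}$ consider a strong and a weak approximation statement.
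\begin{enumerate}[leftmargin=3em]
\item[$(A_q)$] There is a constant $K$ with the following property. For every Boolean $f$ and $\eps\in(0,1)$, put $d=K(\Inf(f)+1)/\eps^2$. Then $\|f-p\|_q\le\eps$ for some polynomial $p$ of degree at most $d$ with at most $2^d$ monomials and $\|\hat p\|_1\le2^d$.
\item[$(B_q)$] There are constants $K$ and $\eps<1$ such that every Boolean $f$ satisfies $\|f-p\|_q\le\eps$ for some polynomial $p$ with at most $2^{K(\Inf(f)+1)}$ monomials.
\end{enumerate}

\begin{theorem}\label{thm:main}
The FMEI conjecture, $(A_1)$ and $(B_1)$ are equivalent. The FEI conjecture, $(A_2)$ and $(B_2)$ are equivalent.
\end{theorem}

The second sentence follows from standard arguments and is included for comparison. The new implication is that FMEI implies $(A_1)$. The dependence on $\eps$ that we get from FMEI is the same as the usual argument gets from FEI.

To prove this implication, define the \emph{$L^1$-approximate spectral norm}
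\[
\Lambda_\eps(f)=\min\{\|\hat p\|_1:\ \|f-p\|_1\le\eps\}.
\]
The inequality of~\cite{ACKSW21} extends to this quantity: $\ent_\infty(\hat f^2)\le2\log(\Lambda_\eps(f)/(1-\eps))$. It has no converse for individual functions. We show that it does have a converse if one may pass to a different function.

\begin{theorem}\label{thm:transfer}
Let $f\colon\pmset n\to\pmset{}$ and $\eps\in(0,1)$, and let $M\ge32\eps^{-2}\ln(4n)$ be an integer. There is a function $g\colon\pmset{nM}\to\pmset{}$ with
\[
\Inf(g)\le M\big(\Inf(f)+1\big)
\qquad\text{and}\qquad
\ent_\infty(\hat g^2)\ge M\Big(\frac{\eps^2}{16}\log\Lambda_\eps(f)-2\Big).
\]
\end{theorem}

The function $g$ differs from the product of $M$ independent copies of $f$ on an exponentially small fraction of inputs. Such a change hardly affects the total influence, but it can remove every large Fourier coefficient. To find it, we start from a dual witness for $\Lambda_\eps(f)$. This is a bounded function $u$ with tiny Fourier coefficients and correlation at least $\eps$ with $f$. We combine $M$ copies of $u$ and $f$ by means of a bounded outer function that has no low-degree terms and equals $1$ on a Hamming ball. The first property keeps the Fourier coefficients tiny, and the second raises the correlation to almost $1$. Random rounding then gives $g$.

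The ingredients have precedents. Dachman-Soled, Feldman, Tan, Wan and Wimmer~\cite{DFTWW15} used the duality between $L^1$-approximation and bounded functions with no low-degree terms, and they constructed such functions by hypercontractivity. Our outer function comes from a variant of their argument. Substituting a dual witness into an outer function with no low-degree terms is the idea of dual block composition~\cite{SZ09,Lee09,She13}. The additional point here is that the amplified witness has small influence, so the conjecture can be applied to the witness itself.

The reduction also transfers partial results, with only a polynomial change in the argument of the loss factor.

\begin{corollary}\label{cor:quant}
Let $\psi\ge1$ be nondecreasing, and suppose that $\ent_\infty(\hat g^2)\le\Inf(g)\,\psi(\Inf(g))$ for all Boolean $g$. Then for every Boolean $f$ and $\eps\in(0,1)$, with $I=\Inf(f)+1$,
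\[
\log\Lambda_\eps(f)\le O(I/\eps^2)\cdot\psi\big(O(I^2/\eps^3)\big).
\]
\end{corollary}

\subsubsection{Implications of the FMEI conjecture}

A polynomial is \emph{flat} if all its nonzero coefficients have equal absolute value. Arunachalam et al.~\cite{ACKSW21} conjectured part~(iii) below and showed that it follows from the FEI conjecture. Let $\Var(f)=1-\hat f(\emptyset)^2$.

\begin{theorem}\label{thm:conseq}
Assume the FMEI conjecture. Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item For $t\ge2$, every $t$-term $\dnf$ is within $L^1$-distance $\eps$ of a polynomial with $t^{O(1/\eps^2)}$ monomials.
\item The Boolean functions of total influence at most $I$ can be agnostically learned with queries, under the uniform distribution and with excess error $\eps$, in time $\mathrm{poly}(n)\cdot2^{O((I+1)/\eps^2)}$. For $t$-term $\dnf$s the time is $\mathrm{poly}(n)\cdot t^{O(1/\eps^2)}$.
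\item A flat polynomial of degree $d\ge1$ that is pointwise within $1/3$ of a Boolean function has $2^{O(d)}$ monomials.
\item Every nonconstant Boolean $f$ has a nonempty set $S$ with $|S|=O(\tilde I)$ and $|\hat f(S)|\ge2^{-O(\tilde I)}$, where $\tilde I=\Inf(f)/\Var(f)$.
\end{enumerate}
\end{theorem}

Part~(iv) shows that the usual strengthenings of the FMEI conjecture (a nonempty set, low degree, normalized influence) follow from its plain form. In particular, the plain form implies the KKL theorem for unbalanced functions.

\subsubsection{A new upper bound for the FEI conjecture}

Let $x^{(i)}$ be $x$ with coordinate $i$ flipped. Coordinate $i$ is \emph{sensitive} at $x$ if $f(x)\ne f(x^{(i)})$, and then $\{x,x^{(i)}\}$ is a \emph{sensitive edge} in direction $i$. An \emph{orientation} assigns each sensitive edge to one of its two endpoints. Given an orientation and $B\subseteq[n]$, let $s_B(x)$ be the number of edges assigned to $x$ whose direction lies in $B$. Also put $V_B=\sum_{S:S\cap B\ne\emptyset}\hat f(S)^2$.

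\begin{theorem}\label{thm:entropy}
For every nonconstant Boolean $f$, every orientation, and every partition $\mathcal B$ of $[n]$,
\[
\ent(\hat f^2)\le206\sum_{B\in\mathcal B}\E_x\Big[s_B(x)\log\frac{2|B|}{s_B(x)}\Big]+\sum_{B\in\mathcal B}V_B\log\frac{\Var(f)}{V_B}.
\]
\end{theorem}

The partition into singletons gives Han's bound~\eqref{eq:han}. At the other extreme, take a single block and assign each edge to its endpoint in $f^{-1}(1)$. This gives
\[
\ent(\hat f^2)\le206\,\E_x\Big[\s_f(x)\log\frac{2n}{\s_f(x)}\Big],
\]
where $\s_f(x)$ is the number of sensitive coordinates at $x$. Unlike~\eqref{eq:kklms} and~\eqref{eq:han}, this has the right order for Majority.

Intermediate partitions give a new case of the FEI conjecture. Say that coordinate $j$ \emph{dominates} coordinate $i$ if $j$ is sensitive at some endpoint of every sensitive edge in direction $i$. A \emph{chain} is a sequence of coordinates in which each one dominates all later ones.

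\begin{corollary}\label{cor:chains}
If the coordinates of $f$ can be partitioned into $k$ chains, then
\[
\ent(\hat f^2)\le(\log k+O(1))\cdot\Inf(f).
\]
In particular, the FEI conjecture holds for all regular Boolean functions.
\end{corollary}

A monotone function is \emph{regular} (or shifted) if, for all $j<i$, changing $(x_j,x_i)$ from $(-1,1)$ to $(1,-1)$ never decreases it. Every linear threshold function is regular after permuting and negating its variables. There are $2^{O(n^2)}$ linear threshold functions and at least $2^{2^n/n^2}$ regular functions. Symmetric functions also have a single chain. So Corollary~\ref{cor:chains} contains, up to constants, the result of~\cite{Shm26} for threshold functions and the results of~\cite{OWZ11} for symmetric and block-symmetric functions.

The proof of Theorem~\ref{thm:entropy} adapts the semigroup approach to Talagrand's isoperimetric inequality~\cite{Tal93}. Orientations were introduced in that context by Khot, Minzer and Safra~\cite{KMS18}. Related bounds on Fourier tails appear in~\cite{EKLM22}.

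\paragraph{Organization.}
Section~\ref{sec:prelims} collects notation and standard facts. Section~\ref{sec:equiv} proves Theorems~\ref{thm:main} and~\ref{thm:transfer} and Corollary~\ref{cor:quant}. Section~\ref{sec:impl} proves Theorem~\ref{thm:conseq}. Section~\ref{sec:entropy}, which is independent of the previous two, proves Theorem~\ref{thm:entropy} and Corollary~\ref{cor:chains}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}
\label{sec:prelims}

\paragraph{Notation.}
Logarithms written $\log$ have base $2$, and $0\log(a/0)=0$. Inputs are uniformly distributed unless we say otherwise. The binary entropy function is $\hb$, and we use $\hb(a)\le a\log(e/a)$.

\paragraph{Fourier analysis.}
We follow~\cite{OD14}. For real functions on $\pmset n$ we write $\langle p,u\rangle=\E[pu]$, $\chi_S(x)=\prod_{i\in S}x_i$ and $\hat p(S)=\langle p,\chi_S\rangle$. We put $\|\hat u\|_\infty=\max_S|\hat u(S)|$. Plancherel's identity gives $|\langle p,u\rangle|\le\|\hat p\|_1\|\hat u\|_\infty$, and Cauchy--Schwarz gives $\|\hat p\|_1\le2^{n/2}\|p\|_2$. Define
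\[
D_ip(x)=\frac{p(x)-p(x^{(i)})}2=\sum_{S\ni i}\hat p(S)\chi_S(x).
\]
For Boolean $f$, the function $|D_if|$ is the indicator that $i$ is sensitive, $\Inf_i(f)=\|D_if\|_2^2$, and $\Inf(f)=\sum_i\Inf_i(f)$.

\paragraph{Tensor powers.}
Let $f^M(x^1,\dots,x^M)=f(x^1)\cdots f(x^M)$. The Fourier distribution of $f^M$ is the product of $M$ copies of that of $f$. Hence its total influence, entropy and min-entropy are $M$ times those of $f$.

\paragraph{Standard inequalities.}
We use the following four results.

\begin{fact}[Hoeffding]\label{fact:hoeffding}
If $Y_1,\dots,Y_m\in[-1,1]$ are independent and $\lambda>0$, then their average exceeds its mean by at least $\lambda$ with probability at most $e^{-\lambda^2m/2}$. The same holds for deviations below the mean.
\end{fact}

\begin{fact}[{\cite[Theorem~9.22]{OD14}}]\label{fact:hyper}
A polynomial $P$ of degree at most $k$ satisfies $\|P\|_2\le e^k\|P\|_1$.
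\end{fact}

\begin{fact}[{\cite[Theorem~2.39]{OD14}}]\label{fact:iso}
If $f$ is Boolean and $\mu=\min\{\Pr[f=1],\Pr[f=-1]\}$, then $\Inf(f)\ge2\mu\log(1/\mu)$.
\end{fact}

\begin{fact}[Friedgut~\cite{Fri98}]\label{fact:junta}
For $\delta\in(0,1)$, every Boolean $f$ agrees, outside a $\delta$ fraction of inputs, with a Boolean function of $2^{O(\Inf(f)/\delta)}$ coordinates.
\end{fact}

\section{Min-entropy and sparse approximation}
\label{sec:equiv}

\subsection{From a dual witness to a function of large min-entropy}

We first construct the witness and the outer function.

\begin{lemma}\label{lem:witness}
For every Boolean $f$ and $\eps\in(0,1)$ there is $u\colon\pmset n\to[-1,1]$ with $\langle f,u\rangle\ge\eps$ and $\|\hat u\|_\infty\le1/\Lambda_\eps(f)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Lambda_\eps(f)$. It is positive because $\|f\|_1=1>\eps$. No $p$ with $\|\hat p\|_1\le\Lambda$ has $\|f-p\|_1<\eps$, since a slightly smaller multiple of $p$ would contradict the minimality of $\Lambda$. By the minimax theorem,
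\[
\eps\le\min_{\|\hat p\|_1\le\Lambda}\ \max_{\|u\|_\infty\le1}\langle f-p,u\rangle
=\max_{\|u\|_\infty\le1}\big(\langle f,u\rangle-\Lambda\|\hat u\|_\infty\big).
\]
A maximizer $u$ has both properties, because $\langle f,u\rangle\le1$.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $\eps\in(0,1)$ and suppose that $k=\eps^2M/32$ is at least $\ln2$. There is $U\colon\pmset M\to[-1,1]$ such that
\begin{enumerate}[label=(\alph*)]
\item $U(y)=1$ whenever $y_1+\dots+y_M\ge\eps M/2$, and
\item $\hat U(A)=0$ whenever $|A|\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\{y:\sum_by_b\ge\eps M/2\}$. By Fact~\ref{fact:hoeffding}, $\Pr[R]\le e^{-\eps^2M/8}=e^{-4k}$. If $P$ has degree at most $k$, then Cauchy--Schwarz and Fact~\ref{fact:hyper} give
\[
\E\big[|P|\one_R\big]\le e^{-2k}\|P\|_2\le e^{-k}\|P\|_1\le\tfrac12\|P\|_1 .
\]
Hence $\E[|P|\one_R]\le\E[|P|\one_{R^c}]$. It follows that $P\one_{R^c}\mapsto-\E[P\one_R]$ is a well-defined linear functional of norm at most $1$ on a subspace of $L^1(R^c)$. By the Hahn--Banach theorem there is $U_0\colon R^c\to[-1,1]$ with $\E[U_0P\one_{R^c}]=-\E[P\one_R]$ for all such $P$. Let $U$ equal $1$ on $R$ and $U_0$ on $R^c$. Then $\E[UP]=0$ for all such $P$, which is~(b).
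\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put $\Lambda=\Lambda_\eps(f)$, $F=f^M$, $N=nM$ and $k=\eps^2M/32$. Then $k\ge\ln(4n)$. If $\Lambda\le1$, we can take $g=F$. So assume that $\Lambda>1$, and let $u$ and $U$ be given by Lemmas~\ref{lem:witness} and~\ref{lem:outer}.

Extend $U$ multilinearly to $[-1,1]^M$. The value $U(w_1,\dots,w_M)$ is then the mean of $U(y)$ for independent signs $y_b$ with means $w_b$, so it lies in $[-1,1]$. Let $w=uf$, and define
\begin{equation}\label{eq:G}
G(x^1,\dots,x^M)=F(x)\,U\big(w(x^1),\dots,w(x^M)\big)
=\sum_{A\subseteq[M]}\hat U(A)\prod_{b\in A}u(x^b)\prod_{b\notin A}f(x^b).
\end{equation}
The second equality uses $wf=u$. The first expression shows that $|G|\le1$.

\medskip\noindent\emph{The function $G$ is close to $F$.}
By multilinearity and independence of the blocks, $\E[FG]=U(\bar w,\dots,\bar w)$, where $\bar w=\langle f,u\rangle\ge\eps$. Let $y_1,\dots,y_M$ be independent signs with mean $\bar w$. By Fact~\ref{fact:hoeffding}, their sum is below $\eps M/2$ with probability at most $e^{-4k}$. Property~(a) therefore gives
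\begin{equation}\label{eq:close}
\E[FG]\ge1-2e^{-4k}.
\end{equation}

\medskip\noindent\emph{All Fourier coefficients of $G$ are small.}
Write a subset of the $N$ coordinates as $S=(S_1,\dots,S_M)$. By~\eqref{eq:G} and property~(b),
\begin{equation}\label{eq:small}
|\hat G(S)|\le\sum_{|A|>k}|\hat U(A)|\prod_{b\in A}|\hat u(S_b)|\prod_{b\notin A}|\hat f(S_b)|
\le\|\hat U\|_1\Lambda^{-k}\le2^{M/2}\Lambda^{-k}.
\end{equation}

\medskip\noindent\emph{Rounding.}
Choose the values $g(x)\in\pmset{}$ independently, with means $G(x)$. By~\eqref{eq:close}, the expected fraction of inputs on which $g\ne F$ is at most $e^{-4k}$. So with probability at least $1/2$,
\begin{equation}\label{eq:dist}
\Pr_x[g(x)\ne F(x)]\le2e^{-4k}.
\end{equation}
Each $\hat g(S)$ is an average of $2^N$ independent signs and has mean $\hat G(S)$. By Fact~\ref{fact:hoeffding} and a union bound,
\begin{equation}\label{eq:round}
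|\hat g(S)-\hat G(S)|\le2^{-N/4}\quad\text{for all }S,
\end{equation}
except with probability at most $2^{N+1}\exp(-2^{N/2-1})$. This is less than $1/2$ because $N\ge32$. Fix $g$ satisfying both~\eqref{eq:dist} and~\eqref{eq:round}.

By~\eqref{eq:dist}, each influence of $g$ exceeds that of $F$ by at most $4e^{-4k}\le1/n$. Hence $\Inf(g)\le M\Inf(f)+M$. Next, $\Lambda\le\|\hat f\|_1\le2^{n/2}$ and $k\le M/32$, so $2^{-N/4}\le\Lambda^{-k}$. Now~\eqref{eq:small} and~\eqref{eq:round} give $\|\hat g\|_\infty\le2^{M/2+1}\Lambda^{-k}$, and therefore
\[
\ent_\infty(\hat g^2)\ge2k\log\Lambda-M-2\ge M\Big(\frac{\eps^2}{16}\log\Lambda-2\Big).\qedhere
\]
\end{proof}

Applying the FMEI conjecture to $g$ gives the following.

\begin{corollary}\label{cor:lambda}
If the FMEI conjecture holds with constant $C$, then for every Boolean $f$ and $\eps\in(0,1)$,
\[
\log\Lambda_\eps(f)\le16(C+2)(\Inf(f)+1)/\eps^2.
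\]
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}}

Clearly $(A_q)$ implies $(B_q)$. We prove the four remaining implications.

\paragraph{FMEI implies $(A_1)$.}
Corollary~\ref{cor:lambda} bounds the spectral norm. To bound the degree as well, we apply it after composing with the addressing function
\[
\gamma(a,b,c)=\tfrac12(b+c+ab-ac).
\]
This function is Boolean and balanced, and each of its variables has influence $1/2$. Hence $f'(y)=f(\gamma(y^1),\dots,\gamma(y^n))$ has $\Inf(f')=\frac32\Inf(f)$. By Corollary~\ref{cor:lambda} there is $P$ with $\|f'-P\|_1\le\eps/3$ and $\|\hat P\|_1\le2^\ell$, where $\ell=O((\Inf(f)+1)/\eps^2)$ and $\ell\ge1$. Put
\[
p_0(x)=\E\big[P(y)\mid\gamma(y^i)=x_i\text{ for all }i\big].
\]
Conditional expectation is a contraction on $L^1$, so $\|f-p_0\|_1\le\eps/3$.

We have $\hat p_0(S)=\E[P(y)\prod_{i\in S}\gamma(y^i)]$. The nonzero Fourier coefficients of $\prod_{i\in S}\gamma(y^i)$ have magnitude $2^{-|S|}$, and they lie on sets that meet exactly the blocks indexed by $S$. Different sets $S$ thus involve disjoint families of coefficients of $P$, and
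\[
\sum_S2^{|S|}|\hat p_0(S)|\le\|\hat P\|_1\le2^\ell .
\]
Delete from $p_0$ the monomials of degree greater than $\ell+\log(3/\eps)$. This changes each value by at most $\eps/3$. Then delete the monomials whose coefficient has magnitude at most $\eps^22^{-\ell}/9$. By Parseval's identity this changes the polynomial by at most $\eps/3$ in $L^2$, and hence in $L^1$. The resulting polynomial $p$ has $\|f-p\|_1\le\eps$, spectral norm at most $2^\ell$, and at most $9\cdot4^\ell/\eps^2$ monomials. Since $2\ell+\log(9/\eps^2)=O((\Inf(f)+1)/\eps^2)$, this proves $(A_1)$.

\paragraph{$(B_1)$ implies FMEI.}
Apply $(B_1)$ to $F=f^M$. The approximating polynomial $p$ has $\|p\|_1\le2$, so each of its coefficients has magnitude at most $2$. Hence
\[
1-\eps\le\langle F,p\rangle\le2\cdot2^{K(M\Inf(f)+1)}\|\hat f\|_\infty^M .
\]
Letting $M\to\infty$ gives $\ent_\infty(\hat f^2)\le2K\Inf(f)$.

\paragraph{FEI implies $(A_2)$.}
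Put $d=2\max\{C,1\}(\Inf(f)+1)/\eps^2$. Keep the terms of $f$ with $|S|\le d$ and $\hat f(S)^2\ge2^{-d}$. There are at most $2^d$ of them, each with coefficient at most $1$ in magnitude. By Markov's inequality, each of the two conditions discards Fourier weight at most $\eps^2/2$.

\paragraph{$(B_2)$ implies FEI.}
We use the equipartition argument of~\cite{ACKSW21}. Put $H=\ent(\hat f^2)$ and fix $\delta>0$. By the law of large numbers, the squared coefficients of $f^M$ that exceed $2^{-M(H-\delta)}$ have total weight $o(1)$ as $M\to\infty$. By $(B_2)$, some $2^{K(M\Inf(f)+1)}$ coefficients of $f^M$ have weight at least $1-\eps^2$. Thus
\[
1-\eps^2\le2^{K(M\Inf(f)+1)-M(H-\delta)}+o(1).
\]
This forces $H-\delta\le K\Inf(f)$, and $\delta$ was arbitrary. \qed

\subsection{Proof of Corollary~\ref{cor:quant}}

We first reduce the number of variables. Apply Fact~\ref{fact:junta} with $\delta=\eps/24$, and let $J$ be the resulting set of coordinates, enlarged if necessary so that it is nonempty. Then $\log(4|J|)=O(I/\eps)$. For a uniformly random assignment $z$ to the other coordinates, let $f_z(x)=f(x_J,z)$. We have $\E_z\Pr_x[f_z\ne f]\le2\delta$ and $\E_z\Inf(f_z)\le I$. By Markov's inequality some $z$ satisfies both $\Pr_x[f_z\ne f]\le\eps/4$ and $\Inf(f_z)\le3I$. For this $z$ we have $\|f-f_z\|_1\le\eps/2$, and so $\Lambda_\eps(f)\le\Lambda_{\eps/2}(f_z)$.

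Apply Theorem~\ref{thm:transfer} to $f_z$, viewed as a function of $|J|$ variables, with error $\eps/2$ and $M=O(I/\eps^3)$. The resulting function has total influence at most $4IM$. The hypothesis gives
\[
\frac{\eps^2}{64}\log\Lambda_{\eps/2}(f_z)-2\le4I\,\psi(4IM),
\]
as required. \qed

\section{Implications of the FMEI conjecture}
\label{sec:impl}

For the learning application we use the following result on sparse $L^1$ regression.

\begin{theorem}[Gopalan, Kalai and Klivans~\cite{GKK08}]\label{thm:gkk}
There is a randomized algorithm that, given $L\ge1$, $\eps>0$ and query access to $y\colon\pmset n\to\pmset{}$, runs in time $\mathrm{poly}(n,L,1/\eps)$ and with high probability outputs a polynomial $P$ satisfying
\[
\|P-y\|_1\le\min\{\|p-y\|_1:\ \|\hat p\|_1\le L\}+\eps .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:conseq}]
By Theorem~\ref{thm:main} we may use $(A_1)$.

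\medskip\noindent\emph{Part (i).}
A $t$-term $\dnf$ has total influence $O(\log t)$~\cite{Bop97}, so this is a special case of $(A_1)$.

\medskip\noindent\emph{Part (ii).}
Let $y$ be the target, and let $\mathsf{opt}$ be the minimum of $\Pr[f\ne y]$ over Boolean $f$ with $\Inf(f)\le I$. By $(A_1)$, some $p$ with $\|\hat p\|_1\le2^{O((I+1)/\eps^2)}$ satisfies $\|p-y\|_1\le2\,\mathsf{opt}+\eps/2$. Theorem~\ref{thm:gkk} finds $P$ with $\|P-y\|_1\le2\,\mathsf{opt}+\eps$. If $\theta$ is uniform in $[-1,1]$, then for each $x$,
\[
\Pr_\theta[\mathrm{sign}(P(x)-\theta)\ne y(x)]\le|P(x)-y(x)|/2 .
\]
So some threshold $\theta$ has error at most $\mathsf{opt}+\eps/2$. As in~\cite{KKMS08}, the best threshold on $O(1/\eps^2)$ fresh random examples has error at most $\mathsf{opt}+\eps$ with high probability. For $\dnf$s take $I=O(\log t)$.

\medskip\noindent\emph{Part (iii).}
Let $p$ be flat, of degree $d$, with $T$ monomials, and suppose that $|p-f|\le1/3$ everywhere. Then $|D_ip|\ge\frac23|D_if|$ pointwise, so
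\[
\Inf(f)\le\tfrac94\sum_i\|D_ip\|_2^2\le\tfrac94\,d\,\|p\|_2^2\le4d .
\]
By $(A_1)$ there is $P$ with $\|f-P\|_1\le1/4$ and $\|\hat P\|_1\le2^{O(d)}$. Flatness gives $\|\hat p\|_\infty=\|p\|_2/\sqrt T\le4/(3\sqrt T)$. Therefore
\[
\frac13=\frac23-\frac43\cdot\frac14\le\langle p,f\rangle-\|p\|_\infty\|f-P\|_1\le\langle p,P\rangle\le\frac{4\|\hat P\|_1}{3\sqrt T},
\]
and $T\le16\|\hat P\|_1^2=2^{O(d)}$.

\medskip\noindent\emph{Part (iv).}
Let $r=\lceil1/\Var(f)\rceil$ and $F=f^r$. Then $\Var(F)=1-(1-\Var(f))^r>0.6$ and $\Inf(F)\le2\tilde I$. Note that $\tilde I\ge1$. By $(A_1)$ there is $p$ with $\|F-p\|_1\le0.1$, degree at most $d$ and $\|\hat p\|_1\le2^d$, where $d=O(\tilde I)$. Since $|F-\E F|\le2$,
\[
\sum_{S\ne\emptyset}\hat F(S)\hat p(S)=\langle F-\E F,p\rangle\ge\Var(F)-0.2\ge0.4 .
\]
So some nonempty $S=(S_1,\dots,S_r)$ has $|S|\le d$ and $\prod_b|\hat f(S_b)|\ge0.4\cdot2^{-d}$. Any nonempty $S_b$ has the required properties.
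\end{proof}

\section{Better bounds on Fourier entropy}
\label{sec:entropy}

Throughout this section $f$ is nonconstant and an orientation is fixed. Let $\bS$ be a sample from the Fourier distribution of $f$, and put $N_B=|\bS\cap B|$. Then $V_B=\Pr[N_B>0]$ and
\[
\E[N_B]=\sum_{i\in B}\Inf_i(f)=2\,\E[s_B].
\]
For $0\le s\le m$ put $\Psi_m(s)=s\log(2m/s)$, so that $\Psi_m(s)\ge s$.

\subsection{Comparing the Fourier sample with the sensitive edges}

We show that $\bS$ cannot often be sparse in $B$ unless the sensitive directions are too.

\begin{lemma}\label{lem:sparse}
For every $B\subseteq[n]$ and every real $k>0$,
\[
\E\big[N_B\one_{N_B\le k}\big]\le2e\,\E_x\Big[\min\big\{s_B(x),\sqrt{k\,s_B(x)}\big\}\Big].
\]
\end{lemma}

\begin{proof}
Let $\rho=e^{-1/k}$. Let $\xi_i$, for $i\in B$, be independent signs with mean $\rho$, and put $\xi_i=1$ for $i\notin B$. Define $h(x)=\E_\xi f(x\xi)$, where the product is coordinatewise. Then $|h|\le1$ and $\hat h(S)=\rho^{|S\cap B|}\hat f(S)$. For $i\in B$ we have the standard formula (see, e.g.,~\cite{IvHV20})
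\[
D_ih(x)=\frac{\rho}{1-\rho^2}\,\E_\xi\big[(\xi_i-\rho)f(x\xi)\big],
\]
which can be checked on characters. The variables $(\xi_i-\rho)/\sqrt{1-\rho^2}$ are orthonormal. So Bessel's inequality gives, at every point $x$,
\begin{equation}\label{eq:grad}
\sum_{i\in B}(D_ih(x))^2\le\frac{\rho^2}{1-\rho^2}=\frac1{e^{2/k}-1}\le k .
\end{equation}
By Plancherel's identity,
\[
\E\big[N_B\rho^{N_B}\big]=\sum_{i\in B}\langle D_if,D_ih\rangle\le\E_x\sum_{i\in B}|D_if(x)|\,|D_ih(x)| .
\]
The summand vanishes unless $\{x,x^{(i)}\}$ is sensitive, and it has the same value at both endpoints. The right side is therefore twice the mean of $\sum_i|D_ih(x)|$, where the sum runs over the $s_B(x)$ directions in $B$ assigned to $x$. This sum is at most $s_B(x)$ because $|D_ih|\le1$. It is also at most $\sqrt{k\,s_B(x)}$, by~\eqref{eq:grad} and Cauchy--Schwarz. Finally, $\rho^{N_B}\ge1/e$ when $N_B\le k$.
\end{proof}

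\begin{lemma}\label{lem:compare}
If $m=|B|\ge1$, then $\E[\Psi_m(N_B)]\le50\,\E[\Psi_m(s_B)]$.
\end{lemma}

\begin{proof}
For $1\le s\le m$, let $A(s)=\lfloor\log(m/s)\rfloor+1$ be the number of integers $a\ge0$ with $s\le m2^{-a}$. Then $A(s)\le\log(2m/s)\le2A(s)$. The upper bound and Lemma~\ref{lem:sparse} give
\[
\E[\Psi_m(N_B)]\le2\sum_{a\ge0}\E\big[N_B\one_{N_B\le m2^{-a}}\big]
\le4e\,\E\sum_{a\ge0}\min\big\{s_B,\sqrt{m2^{-a}s_B}\big\}.
\]
Fix a value $s=s_B(x)\ge1$. The first $A(s)$ terms of the inner sum equal $s$, and the term with $a=A(s)+j$ is at most $s2^{-j/2}$. The inner sum is thus at most $\Psi_m(s)+3.5s\le4.5\,\Psi_m(s)$. Since $18e<50$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Put $v=\Var(f)=\Pr[\bS\ne\emptyset]$. By the chain rule and subadditivity of entropy,
\begin{equation}\label{eq:chain}
\ent(\hat f^2)\le\hb(v)+\sum_{B\in\mathcal B}v\,\ent(\bS\cap B\mid\bS\ne\emptyset).
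\end{equation}
With $\mu$ as in Fact~\ref{fact:iso}, we have $2\mu\le v\le4\mu$ and $\mu\le1/2$. Hence
\[
\hb(v)\le4\mu\log\frac e{2\mu}\le6\mu\log\frac1\mu\le3\,\Inf(f)\le6\sum_{B\in\mathcal B}\E[\Psi_{|B|}(s_B)].
\]
Now fix a block $B$ with $V_B>0$, since the other blocks contribute nothing, and put $m=|B|$. Then
\[
v\,\ent(\bS\cap B\mid\bS\ne\emptyset)=v\,\hb(V_B/v)+V_B\,\ent(\bS\cap B\mid N_B>0).
\]
The first term is at most $V_B\log(v/V_B)+V_B\log e$. For the second, give each nonempty $R\subseteq B$ the weight $2^{-|R|}/\binom m{|R|}$. These weights sum to at most $1$, so Gibbs' inequality bounds the second term by
\[
\E\Big[N_B+\log\binom m{N_B}\Big]\le\E[\Psi_m(N_B)]+\E[N_B]\log e .
\]
Since $V_B\le\E[N_B]\le\E[\Psi_m(N_B)]$ and $1+2\log e<4$, the block contributes at most
\[
V_B\log(v/V_B)+4\,\E[\Psi_m(N_B)]\le V_B\log(v/V_B)+200\,\E[\Psi_m(s_B)],
\]
by Lemma~\ref{lem:compare}. Substituting into~\eqref{eq:chain} proves the theorem.
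\end{proof}

\subsection{Chains of coordinates and regular functions}

\begin{proof}[Proof of Corollary~\ref{cor:chains}]
Constant functions have zero entropy, so assume that $f$ is nonconstant. Append irrelevant variables to each chain until its length is one less than a power of two. They are dominated by every coordinate, and they change neither entropy nor influence. For $r\ge0$, let $B_{c,r}$ consist of the coordinates in positions $2^r,\dots,2^{r+1}-1$ of chain $c$, whenever these positions exist. Write $s_{c,r}$, $N_{c,r}$ and $V_{c,r}$ for the quantities attached to this block, and put $I_{c,r}=\sum_{i\in B_{c,r}}\Inf_i(f)$.

Consider a sensitive edge with direction in $B_{c,r}$, where $r\ge1$. Each of the $2^{r-1}$ coordinates of $B_{c,r-1}$ is sensitive at one of its endpoints. Assign the edge to an endpoint at which at least half of them are sensitive. Edges with $r=0$ are assigned arbitrarily.

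For $r\ge1$, Markov's inequality gives $\Pr[s_{c,r}>0]\le I_{c,r-1}/2^{r-2}$. Since $\Psi_m\le2m$, we get $\E[\Psi_{2^r}(s_{c,r})]\le8I_{c,r-1}$. For $r=0$ we have $\E[\Psi_1(s_{c,0})]=I_{c,0}/2$. Summing over the blocks,
\begin{equation}\label{eq:first}
\sum_{c,r}\E[\Psi_{2^r}(s_{c,r})]\le9\,\Inf(f).
\end{equation}

It remains to bound the second sum in Theorem~\ref{thm:entropy}. Put $v=\Var(f)$. For every $\pi>0$ we have $V\log(v/V)\le V\log(1/\pi)+\pi v\log e$. Use this with $\pi=1/(k2^{r+1})$ for the block $B_{c,r}$. These values of $\pi$ sum to at most $1$, so
\[
\sum_{c,r}V_{c,r}\log\frac v{V_{c,r}}\le v\log e+\log k\sum_{c,r}V_{c,r}+\sum_{c,r}(r+1)V_{c,r}.
\]
Both $v$ and $\sum_{c,r}V_{c,r}$ are at most $\Inf(f)$. By concavity, $\Psi_m(s)\ge\log(2m)$ for $1\le s\le m$, and hence $(r+1)V_{c,r}\le\E[\Psi_{2^r}(N_{c,r})]$. So the last sum is at most $450\,\Inf(f)$, by Lemma~\ref{lem:compare} and~\eqref{eq:first}. Theorem~\ref{thm:entropy} now gives $\ent(\hat f^2)\le(\log k+O(1))\Inf(f)$.

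Finally, let $f$ be regular and let $j<i$. We check that $j$ dominates $i$. Take a sensitive edge $\{x,y\}$ in direction $i$ with $x_i=1$. By monotonicity, $f(x)=1$ and $f(y)=-1$. If $x_j=1$, then regularity gives $f(x^{(j)})\le f(y)=-1$, so $j$ is sensitive at $x$. If $x_j=-1$, then $f(y^{(j)})\ge f(x)=1$, so $j$ is sensitive at $y$. Thus $1,\dots,n$ is a chain.
\end{proof}

Domination is unaffected by negating variables, so the corollary covers all linear threshold functions. If $f$ is symmetric in $i$ and $j$, then $j$ is sensitive at the endpoint with $x_i=x_j$ of each sensitive edge in direction $i$. Hence every block of symmetric variables is a chain.

To count regular functions, consider the score $\sum_{i:x_i=1}(n+1-i)$. For $n\ge2$ it takes at most $n^2$ values, so some value is attained by at least $2^n/n^2$ inputs. Every function that is $1$ above this score and $-1$ below it is regular, whatever its values on those inputs.

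\section{Conclusion}
\label{sec:conclusion}

The FMEI and FEI conjectures are the $L^1$ and $L^2$ forms of one approximation statement, and the $L^1$ form suffices for the applications to learning and to flat polynomials. In particular, a proof of the FMEI conjecture would have to yield approximations of the whole function, however it locates its one coefficient. We close with three questions.
\begin{enumerate}
\item Does $(A_1)$ imply $(A_2)$? A positive answer would make the two conjectures equivalent. Our proof needs the dual witness to be bounded, whereas the witness for $L^2$-approximation is controlled only in $L^2$.
\item Can part~(i) of Theorem~\ref{thm:conseq} be proved unconditionally? It is a consequence of both the FMEI conjecture and Mansour's conjecture.
\item Does Theorem~\ref{thm:entropy} extend from partitions to overlapping families of blocks? The terms of a $\dnf$ form such a family, since the sensitive directions at a satisfying input all lie in one term.
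\end{enumerate}

\end{document}
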